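\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BB}{\mathbf B}
\newcommand{\CC}{\mathbf C}
\newcommand{\NN}{\mathbf N}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Up- and Down-Operators on Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
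\thanks{\emph{Keywords}: Kashiwara operator, crystal, Schur operator, up- and down-operators, finite presentation.}

\begin{document}

\begin{abstract}
The Kashiwara operators $e_i,f_i$ and the string lengths $\eps_i,\ph_i$ act on the highest weight crystals of a simple Lie algebra $\g$. On one-row tableaux, $f_i$ and $e_i$ are the up- and down-operators of Young's lattice, whose relations were found by Liu and Smith. We study the algebra that the four families generate on all crystals at once. In simply laced types of rank at least two we give an explicit presentation, of degree four in the $e_i$ and $f_i$. In every type we show that all relations come from rank two, and that the algebra is finitely presented unless $\g=\fsl_2$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Kashiwara operators} $f_i$ and $e_i$ act on the highest weight crystals $B(\lambda)$ of a complex semisimple Lie algebra $\g$. They move an element $x$ one step along its $i$-string, or send it to $0$ if the string ends there. The numbers of steps available to $f_i$ and $e_i$ are $\ph_i(x)$ and $\eps_i(x)$. Let $\BB=\bigsqcup_\lambda B(\lambda)$, and regard $\eps_i$ and $\ph_i$ as diagonal operators on the vector space $\CC[\BB]$. We call the algebra $\K=\K(\g)$ generated by all $e_i,f_i,\eps_i,\ph_i$ the \emph{algebra of crystal operators}.

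The crystal of one-row tableaux of a given length is the lattice of partitions in a rectangle. There $f_i$ and $e_i$ are the \emph{Schur operators} $u_i$ and $d_i$ of Fomin \cite{Fomin}, which add and remove a box in column $i$ (see also \cite{FG}). The relations among the $u_i$ on Young's lattice were determined by Liu and Smith \cite{LS1} and by Meinel \cite{Meinel}. Liu and Smith \cite{LS2} then showed that the $u_i$ and $d_i$ together have a quadratic presentation, which includes the relations
\[
d_{i+1}u_i=u_id_{i+1},\qquad d_{i+1}u_{i+1}=u_id_i,
\]
whereas a single pair $u_t,d_t$ with $t>1$ requires relations of unbounded degree. They asked what happens for other edge-labeled posets.

For general crystals, the algebra generated by the $e_i$ and $f_i$ appears in the work of Littelmann \cite{Lit95}. The closest earlier results concern crystal \emph{graphs}. A finite crystal comes from a representation if its restrictions to rank two do \cite{KMN}. Stembridge \cite{Stem} characterized simply laced crystals by local axioms involving $\eps_i$ and $\ph_i$, and type $B_2$ is treated in \cite{DKK2,Tsu}. These results do not describe the linear relations among the operators. Indeed, the crystal graphs of $\fsl_2$ are just chains, yet their operator algebra is not finitely presented \cite{LS2,Schein}. Moreover, Hersh and Lenart \cite{HL} found arbitrarily long chains with common endpoints in type $A$ crystals that are not connected by Stembridge's moves. Presentations are known for two other objects attached to crystals, the crystal limit of the quantized coordinate ring \cite{MY} and the monoidal category generated by the fundamental crystals \cite{AHT}.

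Our first theorem is a presentation of $\K$ in the style of Serre. Let $(a_{ij})$ be the Cartan matrix, and let $*$ be the linear anti-involution that exchanges $e_i$ with $f_i$ and fixes $\eps_i$ and $\ph_i$. When $a_{ij}=a_{ji}=-1$, put
\[
X=[f_j,\eps_i],\qquad X'=[f_i,\eps_j],\qquad Y=f_i-X',\qquad Y'=f_j-X .
\]
Thus $X$ is the part of $f_j$ that lowers $\eps_i$, and $Y$ is the part of $f_i$ that preserves $\eps_j$.

\begin{theorem}\label{main}
Let $\g$ be simple and simply laced, of rank at least two. Then $\K$ is defined by the following relations and their images under $*$. For all $i,j$,
\begin{gather}
[\eps_i,\eps_j]=[\eps_i,\ph_j]=[\ph_i,\ph_j]=0,\quad [\eps_i,f_i]=f_i,\quad [\ph_j-\eps_j,f_i]=-a_{ji}f_i, \label{r1}\\
f_ie_i\eps_i=\eps_i,\qquad e_if_i\ph_i=\ph_i. \label{r2}
\end{gather}
For $a_{ij}=0$,
\begin{equation}
[f_i,f_j]=[f_i,e_j]=[f_i,\eps_j]=0. \label{r3}
\end{equation}
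For each ordered pair $(i,j)$ with $a_{ij}=-1$,
\begin{gather}
[Y,\eps_j]=0, \label{r4}\\
X^*Y=YX^*,\qquad X^*X=YY^*, \label{r5}\\
Y^*Y'=YY'=XX'=0, \label{r6}\\
XX^*X=X,\qquad YY^*Y=Y,\qquad [Y^*Y,X]=[XX^*,Y]=0, \label{r7}\\
\bigl[[X,Y],[X',Y']\bigr]=\bigl[[X,Y],[X',Y']^*\bigr]=0. \label{r8}
\end{gather}
\end{theorem}

In type $A$ this accounts for every linear relation among the crystal operators on semistandard tableaux. On Young's lattice with $j=i+1$ we have $Y=u_i$, $X=u_{i+1}$, and $X'=Y'=0$, so \eqref{r5} becomes the pair of relations displayed above. Our second theorem covers all types.

\begin{theorem}\label{general}
Let $\g$ be a simple Lie algebra.
\begin{enumerate}
\item[(a)] Every relation in $\K$ follows from the relations involving at most two indices.
\item[(b)] The algebra $\K$ is finitely presented if and only if $\g\ne\fsl_2$.
\end{enumerate}
\end{theorem}

Both theorems have versions in the exact setting of Liu and Smith's question. Label each edge $x\to f_ix$ of the poset $\BB$ by $i$ together with the change in $\eps$ along it. We prove the same results for the algebra $\A$ of up- and down-operators of this labeled poset. The extra information in the labels is necessary: for $\g$ as in Theorem~\ref{main}, neither the $f_i$ alone nor the $e_i$ and $f_i$ together admit a presentation of bounded degree.

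Section 2 contains background on crystals. Theorems~\ref{main} and \ref{general}(a) are proved in Section 3, and finite presentation is proved in Section 4. Section 5 treats $\fsl_2$ and the subalgebras just mentioned.

\section{Preliminaries}

In this section we fix notation and attach an operator to each element of $B(\infty)$.

\subsection{Crystals}
Let $\g$ have rank $r$, let $a_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$, and let $\NN=\{0,1,2,\dots\}$. We identify the weight lattice with $\ZZ^r$ using the fundamental weights $\omega_i$, and we compare vectors coordinatewise. An element $x\in\BB$ has vectors $\eps(x),\ph(x)\in\NN^r$ and weight $\ph(x)-\eps(x)$. We write $v_\lambda$ for the highest weight element of weight $\lambda$ and $v_{-\mu}$ for the lowest weight element of weight $-\mu$. We use the following standard facts; see \cite{Kas95} for (C1)--(C3), \cite{Kas93,Lit98} for (C4), and \cite{Kas93,NZ} for (C5).

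\begin{enumerate}
\item[(C1)] A tensor product of highest weight crystals is a disjoint union of highest weight crystals, and so is a restriction to a subset of the indices. The operator $e_i$ acts on the second factor of $x\otimes y$ exactly when $\ph_i(x)<\eps_i(y)$, and $f_i$ does so exactly when $\ph_i(x)\le\eps_i(y)$. Also $\eps_i(x\otimes y)=\eps_i(x)+\max(0,\eps_i(y)-\ph_i(x))$.
\item[(C2)] There is a bijection of $\BB$, called \emph{duality}, exchanging $e_i$ with $f_i$ and $\eps_i$ with $\ph_i$.
\item[(C3)] The crystal $B(\infty)$ is generated from $b_\infty$ by the $f_i$, which never act as $0$. Each $B(\lambda)$ embeds in $B(\infty)$, with $v_\lambda\mapsto b_\infty$, compatibly with all $e_i$ and $\eps_i$. Each $b\in B(\infty)$ lies in $B(\lambda)$ for all large $\lambda$. For $a\in\NN^r$ the set $\{b:\eps(b)\le a\}$ is finite, since Kashiwara's involution maps it onto $B(a)$.
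\item[(C4)] Let $\bi=(i_1,\dots,i_\ell)$ be a reduced word for the longest element $w_0$ of the Weyl group. The \emph{string datum} $t\in\NN^\ell$ of $b$ along $\bi$ is given by $t_k=\eps_{i_k}(e_{i_{k-1}}^{t_{k-1}}\cdots e_{i_1}^{t_1}b)$. It satisfies $b=f_{i_1}^{t_1}\cdots f_{i_\ell}^{t_\ell}b_\infty$.
\item[(C5)] Color the positions $k=1,2,\dots$ cyclically by indices $i_k\in\{1,\dots,r\}$. Then $B(\infty)$ is realized as a set of finitely supported sequences $(z_k)$ as follows. Put $\gamma_k=z_k+\sum_{l>k}a_{i_ki_l}z_l$. The number $\eps_i$ is the maximum of $\gamma_k$ over the positions of color $i$, and $f_i$ adds $1$ to $z_k$ at the first such position attaining the maximum.
\end{enumerate}

\subsection{Up-operators and down-operators}
By (C5), along an edge $x\to f_ix$ the vector $s=\eps(f_ix)-\eps(x)$ lies in the finite set
\[
S_i=\{s\in\ZZ^r: s_i=1,\ a_{ji}\le s_j\le0\text{ for }j\ne i\}.
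\]
We give this edge the \emph{label} $(i,s)$. Along it $\ph$ changes by $s-\alpha_i$, so no coordinate of $\eps$ or $\ph$ changes by more than $3$. The \emph{up-operator} $f_{i,s}$ follows an edge with label $(i,s)$ if it can and gives $0$ otherwise. The \emph{down-operator} $e_{i,s}$ is its transpose. Let $\A=\A(\g)$ be the algebra they generate on $\CC[\BB]$.

Let $\U$ be the free algebra on the symbols $f_{i,s}$ and $e_{i,s}=f_{i,s}^*$ for $s\in S_i$, and write $\A=\U/I$. We put $f_i=\sum_sf_{i,s}$ and $e_i=f_i^*$. Grade $\U$ by $\ZZ^r\times\ZZ^r$, with $\deg f_{i,s}=-\deg e_{i,s}=(s,s-\alpha_i)$. If $u$ has degree $(s,t)$, we call $s_j$ its $\eps_j$-degree and $t_j$ its $\ph_j$-degree. The ideal $I$ is homogeneous and stable under $*$.

Form $\widehat\U$ by adjoining to $\U$ commuting elements $\eps_j,\ph_j$ with $[\eps_j,u]=s_ju$ and $[\ph_j,u]=t_ju$ for $u$ of degree $(s,t)$. Equivalently, $\widehat\U$ is generated by the $e_i,f_i,\eps_i,\ph_i$ subject to \eqref{r1}, the relations
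\begin{equation}\label{eigen}
\prod_{k=0}^{-a_{ji}}(\ad\eps_j+k)\,f_i=0\qquad(i\ne j),
\end{equation}
and their images under $*$. Indeed, these relations say that $f_i$ is a sum of joint eigenvectors $f_{i,s}$, $s\in S_i$, of the commuting operators $\ad\eps_j$. Hence $\K$ is a quotient of $\widehat\U$ and contains $\A$. Note that every ideal of $\widehat\U$ meets $\U$ in a homogeneous ideal.

We will use the following description of the up- and down-operators on the disjoint union of all finite chains.

\begin{theorem}[Liu--Smith {\cite[Section 4.2]{LS2}}]\label{rankone}
The algebra $\A(\fsl_2)$ is defined by the relations $f^ke^{k+1}=ef^{k+1}e^{k+1}$ for $k\ge0$ and their images under $*$.
\end{theorem}

\subsection{Paths in $B(\infty)$}
We can decrease $\eps(x)$ artificially without changing the labels below $x$. For $x\in\BB$ and $0\le a\le\eps(x)$, put $x|_a=v_{\eps(x)-a}\otimes x$. The next lemma is immediate from (C1).

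\begin{lemma}\label{truncate}
We have $\eps(x|_a)=a$. If $a_i>0$ and the edge $e_ix\to x$ has label $(i,s)$, then $e_i(x|_a)=(e_ix)|_{a-s}$, and the edge $e_i(x|_a)\to x|_a$ also has label $(i,s)$.
\end{lemma}

For $b\in B(\infty)$, let $f_b\in\A$ be the product of the up-operators along a directed path from $b_\infty$ to $b$, and let $e_b=f_b^*$.

\begin{proposition}\label{action}
Let $a=\eps(b)$. Then $e_b(x)\ne0$ if and only if $\eps(x)\ge a$ and the image of $x|_a$ in $B(\infty)$ is $b$. In that case $e_b(x)|_0$ is the highest weight element of the component of $x|_a$. In particular, $f_b$ does not depend on the path.
\end{proposition}
\begin{proof}
If $e_b(x)=y\ne0$, then $\eps(x)=\eps(y)+a\ge a$. By Lemma~\ref{truncate}, the labels of the path can be followed backward from $x|_a$, ending at $y|_0$. This is a highest weight element, so $x|_a$ has image $b$. Conversely, if $x|_a$ has image $b$, then the path can be followed backward from $x|_a$ by (C3), and hence from $x$ by Lemma~\ref{truncate}.
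\end{proof}

The $f_b$ are distinct and nonzero, as $f_b(v_\lambda)=b$ for large $\lambda$. Now define elements of $\U$ by
\[
P_i(k)=f_i^ke_i^k,\quad Q_i(k)=e_i^kf_i^k\quad(k>0),\qquad P_i(k)=Q_i(k)=1\quad(k\le0),
\]
and put $P(a)=P_1(a_1)\cdots P_r(a_r)$. On $\CC[\BB]$, the elements $P_i(k)$ and $Q_i(k)$ are the projections onto $\eps_i\ge k$ and $\ph_i\ge k$.

\begin{definition}
Let $J\subseteq I$ be a homogeneous $*$-stable ideal and let $R=\U/J$. We consider two conditions on $R$.
\begin{enumerate}
\item[(A)] All $P_j(k)$ and $Q_j(k)$ have degree zero in $R$, and every generator $u$ of degree $(s,t)$ satisfies
\[
P_j(k+s_j)\,u=u\,P_j(k),\qquad Q_j(k+t_j)\,u=u\,Q_j(k)\qquad\text{for all }j\text{ and all }k\in\ZZ.
\]
\item[(B)] There are elements $f_b$ and $e_b=f_b^*$ of $R$ for $b\in B(\infty)$, with $f_{b_\infty}=1$, such that
\begin{gather}
f_{i,s}f_b=\begin{cases}f_{f_ib}&\text{if $b\to f_ib$ has label $(i,s)$},\\0&\text{otherwise,}\end{cases}\qquad\text{whenever }\eps(b)+s\ge0, \label{B1}\\
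\sum_{\eps(b)=a}f_be_b=P(a)\qquad\text{for all }a\in\NN^r. \label{B2}
\end{gather}
\end{enumerate}
\end{definition}

By \eqref{B1}, the element $f_b$ of $R$ is the product along any path to $b$. In particular it is homogeneous, of $\eps$-degree $\eps(b)$.

\begin{corollary}\label{trueAB}
The algebra $\A$ satisfies \textup{(A)} and \textup{(B)}.
\end{corollary}
\begin{proof}
Condition (A) is clear, and \eqref{B2} follows from Proposition~\ref{action}. For \eqref{B1}, let $a=\eps(b)+s\ge0$ and suppose that $x=f_{i,s}f_b(y)\ne0$ for some $y$. Then $a\le\eps(x)$ and $a_i>0$. By Lemma~\ref{truncate} there is an edge $f_b(y)|_{\eps(b)}\to x|_a$ with label $(i,s)$. Its source has image $b$, so $b\to f_ib$ has this label.
\end{proof}

\section{The algebra of crystal operators}

We first show that (A) and (B) imply all relations. We then derive (A) and (B) from the relations of rank two, and finally we find those relations for $\fsl_3$.

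\subsection{A normal form}
Suppose that $R$ satisfies (A) and (B). The two rules in (A) extend to all homogeneous $u$, so the $P_j(k)$ and $Q_j(k)$ all commute. For $k\le l$ and $l>0$ we have $P_j(k)P_j(l)=f_j^lP_j(k-l)e_j^l=P_j(l)$, and likewise for $Q_j$.

Fix $n\ge1$ and put $L=3n+3$. Let $N$ be the finite set of elements of $B(\infty)$ within graph distance $n$ of some $b$ with $\eps(b)\in\{0,\dots,L\}^r$. Choose $M\ge1$ so that every coordinate of the $\ph$-degree of $f_c$ is at least $1-M$ for all $c\in N$. For $a\in\{0,\dots,L\}^r$ and $\lambda\in\{0,\dots,M\}^r$, define
\[
Z_{a,\lambda}=\prod_{a_j<L}\bigl(1-P_j(1)\bigr)\prod_{\lambda_j<M}\bigl(Q_j(\lambda_j)-Q_j(\lambda_j+1)\bigr)\prod_{\lambda_j=M}Q_j(M).
\]
The decomposition below plays the role of the identity $d_1^m\cdots d_n^mu_n^m\cdots u_1^m=1$ in \cite{LS2}.

\begin{lemma}\label{normal}
We have $1=\sum f_bZe_b$, where $b$ runs over the elements with $\eps(b)\in\{0,\dots,L\}^r$ and $Z$ runs over the $Z_{\eps(b),\lambda}$. For each such pair $(b,Z)$ and each word $w$ of length at most $n$ in the generators of $\U$, the element $wf_bZ$ is either $0$ or $f_cZ$ for some $c\in N$.
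\end{lemma}
\begin{proof}
Sum first over $\lambda$ and then over the $b$ with $\eps(b)=a$. By (A) and \eqref{B2} the result is
\[
\prod_{a_j<L}\bigl(P_j(a_j)-P_j(a_j+1)\bigr)\prod_{a_j=L}P_j(L),
\]
and these products add up to $1$.

Now fix $b$ and $Z$, and put $a=\eps(b)$. If $a_j<L$ and $u$ has negative $\eps_j$-degree, then $u=uP_j(1)$ by (A), so $uZ=0$. If $a_j=L$, then $\eps_j(c)\ge3$ for every $c$ within distance $n$ of $b$. For such $c$, therefore, \eqref{B1} holds for \emph{all} $s\in S_i$ after right multiplication by $Z$. In particular $f_if_cZ=f_{f_ic}Z$. For the same reason, $e_{i,s}f_cZ=0$ if $\eps_i(c)=0$.

Suppose that $\eps_i(c)>0$ and that $c$ is within distance $n-1$ of $b$. Put $c'=e_ic$, and let $t$ be the $\ph$-degree of $f_{c'}$. Then
\[
e_if_cZ=e_if_if_{c'}Z=f_{c'}Q_i(1-t_i)Z,
\]
which is $0$ or $f_{c'}Z$ because $1-t_i\le M$. The summands $e_{i,s}f_cZ$ of the left side have distinct degrees, so each of them is also $0$ or $f_{c'}Z$. Induction on the length of $w$ finishes the proof.
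\end{proof}

Let $\widehat R$ be the quotient of $\widehat\U$ by $J$ and the relations \eqref{r2}.

\begin{proposition}\label{criterion}
If $R$ satisfies \textup{(A)} and \textup{(B)}, then the maps $R\to\A$ and $\widehat R\to\K$ are isomorphisms. In particular, $\K=\widehat\A$.
\end{proposition}
\begin{proof}
Let $z\in\widehat R$ act as zero. Write $z$ as a sum of words of length at most $n$ times polynomials in $\eps,\ph$. By Lemma~\ref{normal} it suffices to show that $zf_bZ=0$ for each $Z=Z_{a,\lambda}$ with $a=\eps(b)$. The same lemma gives polynomials $p_c$ with
\[
zf_bZ=\sum_{c\in N}f_cZ\,p_c(\eps,\ph).
\]
By \eqref{r2}, we have $Z\eps_j=0$ if $a_j<L$. Since $Q_j(k)-Q_j(k+1)=e_j^k(1-e_jf_j)f_j^k$, we also have $Z\ph_j=\lambda_jZ$ if $\lambda_j<M$. So we may assume that the $p_c$ involve only the other variables.

Let $y=v_{-\mu}\otimes v_\nu$, where $\mu_j=0$ if $a_j<L$, $\nu_j=\lambda_j$ if $\lambda_j<M$, and the other coordinates are arbitrary large integers. Then $\eps(y)=\mu$, $\ph(y)=\nu$, and $Zy=y$. By (C1), $f_c(y)=v_{-\mu}\otimes c$ for $c\in B(\nu)$.

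We claim that $f_cZ=0$ if $c\in N\setminus B(\nu)$. On a path to $c$, let $c'\to f_ic'$ be the first edge leaving $B(\nu)$. Then $\ph_i(c')=0$ in $B(\nu)$, so $u=f_{f_ic'}$ has $\ph_i$-degree $-\nu_i-1$. Only finitely many edges lie below $N$, so $\nu_i$ is not one of the large coordinates. Thus $\nu_i=\lambda_i<M$, and $uZ=uQ_i(\lambda_i+1)Z=0$. This proves the claim.

The vectors $f_c(y)$ with $f_cZ\ne0$ are therefore distinct basis vectors. Since $z$ acts as zero, $p_c(\mu,\nu)=0$ for these $c$. This holds for all large values of the free coordinates, so $p_c=0$. Hence $z=0$. For $z\in R$ the same argument applies inside $R$, with constant $p_c$.
\end{proof}

\subsection{Reduction to rank two}
Assume $r\ge2$. For $i\ne j$, let $\g_{ij}$ be the corresponding subalgebra of rank two, and write $\A(\g_{ij})=\U_{ij}/I_{ij}$. Map $\U_{ij}$ to $\U$ by sending each generator to the sum of the generators whose labels restrict to its label. By (C1), the image of $I_{ij}$ lies in $I$.

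\begin{theorem}\label{ranktwo}
The ideal $I$ is generated by the homogeneous components of the images of the ideals $I_{ij}$.
\end{theorem}
\begin{proof}
Let $J$ be the ideal they generate. By Proposition~\ref{criterion}, it suffices to check (A) and (B) in $R=\U/J$. Modulo $I_{ij}$, the elements $P_j(k)$ and $Q_j(k)$ have $\eps_i$-degree and $\ph_i$-degree zero. As $i$ is arbitrary, they have degree zero in $R$. The rules in (A) are then homogeneous components of the same rules in rank two.

For (B), we work with row- and column-finite matrices over $R$ indexed by $\NN^r$. Let $E_i$ have entry $e_{i,s}$ in position $(a-s,a)$ whenever $a_i>0$ and $s\in S_i$, and zeros elsewhere. Let $D_{i,k}$ be the diagonal projection onto the indices with $a_i=k$, and let $D_a=\prod_iD_{i,a_i}$. For a word $\bi=(i_1,\dots,i_\ell)$ and $t\in\NN^\ell$, put
\[
E_{\bi,t}=E_{i_\ell}^{t_\ell}D_{i_\ell,t_\ell}\cdots E_{i_1}^{t_1}D_{i_1,t_1}.
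\]

Suppose first that $r=2$, so that $R=\A$, and let $\bj$ be a reduced word for $w_0$. An entry in column $a$ of $E_{\bj,t}$ kills $x$ unless $a\le\eps(x)$, since otherwise some $e_l$ is applied more than $\eps_l$ times. If $a\le\eps(x)$, then by Lemma~\ref{truncate} the column kills $x$ unless $t$ is the string datum of $x|_a$. So by Proposition~\ref{action}, $E_{\bj,t}=0$ unless $t$ is the string datum of some $b\in B(\infty)$. In that case its only nonzero entry is $e_b$, in position $(0,\eps(b))$.

Now let $r$ be arbitrary, and let $\bj,\bj'$ be the two reduced words for the longest element for $\g_{ij}$. The matrices $E_i$ and $E_j$ never decrease a coordinate outside $\{i,j\}$. Hence each entry of $E_{\bj,t}$ is a homogeneous component of the image of the corresponding entry in rank two. It follows that $E_{\bj,t}=E_{\bj',t'}$ if $t$ and $t'$ are the string data of one element for $\g_{ij}$, and that $E_{\bj,t}=0$ if $t$ is not a string datum.

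Any two reduced words $\bi,\bi'$ for $w_0$ are connected by braid moves. So each $E_{\bi,t}$ is either zero or equal to some $E_{\bi',t'}$. Moreover, if $t$ is the string datum of $b\in B(\infty)$ along $\bi$, then $E_b=E_{\bi,t}$ does not depend on $\bi$. Every index is the first letter of some reduced word and the last letter of some reduced word. This gives
\begin{equation}\label{matrixrules}
E_{\bi,t}=D_0E_{\bi,t}\ \text{ for all }t,\qquad E_b=E_bD_{\eps(b)},\qquad E_bE_i=E_{f_ib},
\end{equation}
where the last identity uses $D_{i,k}E_i=E_iD_{i,k+1}$. Since $D_0=E_{b_\infty}$, we can use \eqref{matrixrules} to multiply out $D_0E_{\bi,t}$ from left to right. We find that $E_{\bi,t}=0$ unless $t$ is the string datum of $f_{i_1}^{t_1}\cdots f_{i_\ell}^{t_\ell}b_\infty$.

Define $e_b\in R$ to be the entry of $E_b$ in position $(0,\eps(b))$. All other entries of $E_b$ vanish. The entry of $E_bE_i=E_{f_ib}$ in position $(0,\eps(b)+s)$ is the image of \eqref{B1} under $*$.

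Finally, let $\mathbf P$ be the diagonal matrix with entries $P(a)$, and let $*$ act on a matrix by transposing it and applying $*$ to its entries. We have
\[
\sum_k(E_i^kD_{i,k})^*\,\mathbf P\,(E_i^kD_{i,k})=\mathbf P.
\]
Indeed, the $(a',a)$ entry on the left vanishes unless $a_i'=a_i$. In that case (A) shows that it is $P(a')$ times the component of $P_i(a_i)$ of $\eps$-degree $a'-a$, and $P_i(a_i)$ has degree zero. Applying this identity once for each letter of $\bi$ gives $\sum_bE_b^*\mathbf PE_b=\mathbf P$, whose $(a,a)$ entry is \eqref{B2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(a)]
We may assume $r\ge2$. The relations in two indices include \eqref{r1}, \eqref{r2}, and \eqref{eigen}, so they define a quotient of $\widehat\U$. The ideals $I_{ij}$ vanish in it, hence so do their homogeneous components, and hence so does $I$. Now use $\K=\widehat\A$.
\end{proof}

\subsection{Simply laced types}
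For $\fsl_3$, the set $\BB$ has the following description, which is a form of the one given by Danilov, Karzanov, and Koshevoy \cite{DKK1}. Its elements are the tuples
\[
(m_0,m_1,m_2;\,n_0,n_1,n_2)\in\NN^6\qquad\text{with }m_1n_1=0.
\]
Taking $(i,j)=(1,2)$, we have $f_1=Y+X'$ and $f_2=X+Y'$. Each of the four up-operators moves one unit:
\[
Y\colon m_0\to m_1,\qquad X\colon m_1\to m_2,\qquad Y'\colon n_0\to n_1,\qquad X'\colon n_1\to n_2.
\]
The result is $0$ if it does not lie in $\BB$. (To obtain the tuple of a tableau, list its columns, replace as many pairs $(13),(2)$ as possible by $(23),(1)$, and count the columns $1,2,3;12,13,23$.)

We call the set $m_1=n_1=0$ the \emph{wall}. The operator $[X,Y]$ vanishes off the wall, and on the wall it moves a unit from $m_0$ to $m_2$. Similarly, $[X',Y']$ moves a unit from $n_0$ to $n_2$ on the wall. Relations \eqref{r5}--\eqref{r8} can be read off from this description.

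\begin{proposition}\label{A2}
The algebra $\A(\fsl_3)$ is defined by \eqref{r5}--\eqref{r8}, for both orders of the indices, and their images under $*$.
\end{proposition}
\begin{proof}
Let $R$ be the algebra with these relations. Put
\[
W=X^*,\qquad \eta=YY^*=WW^*,\qquad T=W^*Y,\qquad \sigma=[X,Y]=T-YW^*,
\]
and define $W',\eta',\sigma'$ in the same way. Then $YW=WY$, and $\eta$ is an idempotent with $\eta Y=Y$ and $\eta W=W$. By \eqref{r6}, $\eta'$ annihilates $Y,W,Y^*,W^*$ on both sides. Thus $\pi=1-\eta-\eta'$ is an idempotent; it acts as the projection onto the wall. These facts and \eqref{r7} are symmetric under exchanging $Y$ and $W$, which exchanges $\sigma$ and $\sigma^*$.

By \eqref{r7},
\begin{align*}
YW^*&=Y(Y^*Y)W^*=YW^*Y^*Y=YY^*W^*Y=\eta T,\\
YW^*&=Y(W^*W)W^*=W^*WYW^*=W^*YWW^*=T\eta.
\end{align*}
Hence $\sigma=\pi T=T\pi$ and $TY=T\eta Y=YT$. Also $WT=Y$. With the convention $\sigma^0=\pi$, it follows that for $k\ge0$,
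\begin{alignat*}{2}
Y^k\pi&=W^k\sigma^k,&\qquad W^*Y^{k+1}\pi&=Y^k\sigma,\\
W^k\pi&=Y^k\sigma^{*k},& Y^*W^{k+1}\pi&=W^k\sigma^*.
\end{alignat*}
Combining these gives
\begin{alignat}{2}
WY^k\pi&=Y^{k+1}\sigma^*,&\qquad Y^*Y^{k+1}\pi&=Y^k\sigma^{*(k+1)}\sigma^{k+1},\label{sail1}\\
Y^{*k}Y^k\pi&=\sigma^{*k}\sigma^k,& Y^k\pi&=Y^k\sigma^{*k}\sigma^k.\label{sail2}
\end{alignat}

\emph{The wall.} Let $\C$ be the algebra with unit $\pi$ generated by $\sigma,\sigma^*,\sigma',\sigma'^*$. By \eqref{sail2},
\[
\sigma\sigma^{*(k+1)}\sigma^{k+1}=W^*YY^{*(k+1)}Y^{k+1}\pi=Y^{*k}W^*Y^{k+1}\pi=Y^{*k}Y^k\sigma=\sigma^{*k}\sigma^{k+1}.
\]
These are the relations of Theorem~\ref{rankone}, with $f=\sigma^*$ and $e=\sigma$. By \eqref{r8}, $\C$ is therefore a quotient of $\A(\fsl_2)\otimes\A(\fsl_2)$. The wall is the product of two copies of the union of all finite chains, and this tensor product acts faithfully on it. So $\C$ acts faithfully.

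\emph{The ideal $R\pi R$.} Let $V=\{1\}\cup\{Y^k,Y'^k:k\ge1\}$. The formulas above show that $\sum_{v\in V}v\,\C$ is a left ideal, so it equals $R\pi$. Thus each $z\in R\pi R$ can be written as $\sum_{u,v\in V}uz_{uv}v^*$ with $z_{uv}\in\C$. For $u\ne v$ in $V$ we have $\pi u^*v\pi=0$, by \eqref{sail1} and the identities $\pi Y=\pi Y'=Y^*Y'=0$. By \eqref{sail2}, $\pi v^*v\pi\in\C$ and $v\pi v^*v\pi=v\pi$. Hence
\[
\pi u^*zv\pi\in\C\qquad\text{and}\qquad uz_{uv}v^*=u(\pi u^*zv\pi)v^*.
\]
If $z$ acts as zero, then each $\pi u^*zv\pi$ is zero, and so $z=0$.

\emph{The quotient.} In $R/R\pi R$ the idempotents $\eta,\eta'$ are central and add up to $1$. In the factor with unit $\eta$ we have $YY^*=WW^*=1$, and $Y,Y^*$ commute with $W,W^*$. So the quotient is spanned by the elements $Y^{*p}Y^qW^{*k}W^l\eta$ and their primed versions. A given element of $R\pi R$ kills all tuples with $m_1$ sufficiently large, as does $\eta'$. On such tuples, $Y^{*p}Y^qW^{*k}W^l\eta$ translates $(m_0,m_2)$ by $(p-q,k-l)$ if $(m_0,m_2)\ge(q,l)$, and gives $0$ otherwise. These operators are linearly independent. Arguing in the same way with $n_1$, we see that an element acting as zero lies in $R\pi R$, and is therefore zero.
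\end{proof}

We can now assemble the presentation.

\begin{theorem}\label{mainA}
Let $\g$ be as in Theorem~\ref{main}. Then $I$ is generated by the homogeneous components of \eqref{r5}--\eqref{r8} and of the commutators $[f_i,f_j]$ and $[f_i,e_j]$ for $a_{ij}=0$, together with their images under $*$. Moreover, Theorem~\ref{main} holds.
\end{theorem}
\begin{proof}
All the relations hold, by restriction to rank two. By Proposition~\ref{A2} they imply $I_{ij}$ when $a_{ij}=-1$. Every index has a neighbor, so they imply the relations of Theorem~\ref{rankone} for every pair $e_i,f_i$. When $a_{ij}=0$ we have $\A(\g_{ij})=\A(\fsl_2)\otimes\A(\fsl_2)$, so they imply $I_{ij}$ in this case as well. The first claim now follows from Theorem~\ref{ranktwo}. Relations \eqref{r3} and \eqref{r4} include \eqref{eigen}, so \eqref{r1}--\eqref{r8} define $\widehat\A$, which is $\K$.
\end{proof}

One consequence is a linear version of Stembridge's theorem, in which the operators are not assumed to permute a basis.

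\begin{corollary}
For $\g$ as in Theorem~\ref{main}, every finite-dimensional representation of the relations in that theorem is a direct sum of copies of the modules $\CC[B(\lambda)]$.
\end{corollary}
\begin{proof}
Such a representation is a $\K$-module. By \eqref{r1}, $e_i^k$ and $f_i^k$ act on it as zero for some $k$, so $\prod_i(1-P_i(k))(1-Q_i(k))$ acts as the identity. In $\K$ this element is a projection of finite rank by (C3). The algebra $\K$ contains the projection onto each $v_\lambda$, so it contains $\bigoplus_\lambda\operatorname{End}\CC[B(\lambda)]$ as an ideal. The action therefore factors through finitely many of these matrix algebras.
\end{proof}

\section{Finite presentation in all types}

Throughout this section $\g$ is simple and $r\ge2$. We build a finitely presented quotient $R$ of $\U$ that satisfies (A) and (B). To \emph{impose} an identity of $\A$ means to add its homogeneous components and their images under $*$ to the defining relations of $R$. We will impose only finitely many identities.

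\subsection{Factorization in $B(\infty)$}
Let $b,c\in B(\infty)$. If the labels of a path from $b_\infty$ to $b$ can be followed starting from $c$, let $b\cdot c$ be the endpoint. By \eqref{B1}, the product $f_bf_c$ in $\A$ is $f_{b\cdot c}$ in this case and $0$ otherwise. So this partial product is well defined and associative, and $\eps(b\cdot c)=\eps(b)+\eps(c)$.

Viewing $x\in B(\infty)$ in a large $B(\lambda)$, we have $x=b\cdot c$ exactly when $e_b(x)=c$. By Proposition~\ref{action}, for each $0\le a\le\eps(x)$ there is thus a unique factorization $x=b\cdot c$ with $\eps(b)=a$. This is the factorization property of a higher-rank graph \cite{KP}; Matassa and Yuncken \cite{MY} use a similar property of Cartan components.

Call $b$ an \emph{atom} if $\eps(b)$ is a fundamental weight. By (C3) there are finitely many atoms. Each way of writing $\eps(x)$ as an ordered sum of fundamental weights gives one factorization of $x$ into atoms.

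\begin{proposition}\label{finiteB}
After imposing finitely many identities, \textup{(A)} implies \textup{(B)}.
\end{proposition}
\begin{proof}
For each atom $b$, define $f_b\in R$ using a fixed path. Impose $f_bf_{b'}=f_cf_{c'}$ for all atoms with $b\cdot b'=c\cdot c'$. Any two factorizations of $x$ into atoms are related by such exchanges of adjacent factors. So their product is a well-defined element $f_x\in R$, and $f_{b\cdot c}=f_bf_c$.

Let $\ell$ be the greatest length of a path from $b_\infty$ to an atom. Call $c$ \emph{small} if $\eps_j(c)\le3\ell$ for all $j$. Impose \eqref{B1} for small elements and \eqref{B2} for $a=\omega_i$. Also impose $f_bf_c=0$ whenever $b$ is an atom, $c$ is small, and $b\cdot c$ is undefined.

Given $x$, write $x=c\cdot c'$ with $\eps_j(c)=\min(\eps_j(x),3\ell)$ for all $j$. Let $w$ be the product of up-operators along a directed path of length at most $\ell$ from $x$ to $x_1$. Adding the partial sums of its labels to $\eps(c)$ gives nonnegative vectors, and $wf_cf_{c'}=f_{x_1}\ne0$ in $\A$. By \eqref{B1} in $\A$, the same labels can be followed from $c$ to some $c_1$, and $x_1=c_1\cdot c'$.

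Thus short paths from $x$ and from $c$ have the same labels. Multiplying the imposed identities for $c$ on the right by $f_{c'}$, we obtain \eqref{B1} for $x$ in $R$. We also obtain $f_bf_x=0$ whenever $b$ is an atom and $b\cdot x$ is undefined. Finally, by (A) and induction,
\[
\sum_{\eps(x)=a+\omega_i}f_xe_x=\sum_{\eps(b)=\omega_i}f_bP(a)e_b=P(a+\omega_i)P_i(1)=P(a+\omega_i).\qedhere
\]
\end{proof}

\subsection{Shortening a string}
It remains to obtain (A) from finitely many relations. This is impossible for $\fsl_2$, where one cannot leave a long string. The next lemma is the only place in this section where we use $r\ge2$.

\begin{lemma}\label{shorter}
If $x\in\BB$ and $\eps_i(x)\ge6$, then some $x'$ within distance $7$ of $x$ satisfies $\eps_i(x')+\ph_i(x')<\eps_i(x)+\ph_i(x)$.
\end{lemma}
\begin{proof}
Choose $j$ with $p=-a_{ij}>0$, and consider the $2p$ edges from $e_i^{2p}x$ to $x$ in the model (C5). Successive applications of $f_i$ act at weakly decreasing positions. Suppose that one of them acts at position $k$ and lowers $\eps_j$ by less than $-a_{ji}$. Afterward, the maximum defining $\eps_j$ is attained only at positions beyond $k$. Later applications of $f_i$ do not change $\gamma$ at those positions, so they preserve $\eps_j$. Consequently either the first $p$ edges all preserve $\ph_j$, or the last $p$ edges all preserve $\eps_j$.

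In the second case $\ph_j(x)>0$. Let the first of these last $p$ edges act at position $k$. As above, $f_j$ acts on $x$ at some position $l>k$. The positions of color $i$ beyond $l$ were not affected by the last $p$ edges, so they have $\gamma\le\eps_i(x)-p$. At the positions of color $i$ before $l$, the operator $f_j$ lowers $\gamma$ by $p$. Hence $f_j$ lowers $\eps_i(x)$ by $p$ and preserves $\ph_i(x)$, and we take $x'=f_jx$. In the first case, duality shows that we can take $x'=e_je_i^{2p}x$.
\end{proof}

Fix $i$, and call the $\eps_i$-degree of an element its \emph{height}. Let $\Gamma$ be the finite set consisting of the generators of $\U$ and the elements $f_b,e_b$ for atoms $b$. Their heights lie between $-3$ and $3$.

\begin{definition}
A product $g_n\cdots g_1$ of elements of $\Gamma$, of total height $h$, is \emph{low} if every $g_m\cdots g_1$ has height at most $\max(0,h)$. An element of $\A$ of height $h$ is \emph{eventually low} if it agrees with a linear combination of low products of height $h$ on all $x\in\BB$ with $\eps_i(x)$ sufficiently large.
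\end{definition}

For instance, $f_ce_b$ is a low product once $b$ and $c$ are factored into atoms, since the height first weakly falls and then weakly rises.

\begin{lemma}\label{low}
Every word in the generators of $\A$ is eventually low.
\end{lemma}
\begin{proof}
The eventually low elements of height zero form a subalgebra $\mathcal L$. By Lemma~\ref{normal}, a word is a sum of terms $f_cZe_b$ of the same height, so it suffices to show that every $Z$ lies in $\mathcal L$. We have $P_j(1)\in\mathcal L$ for all $j$, by \eqref{B2} with $a=\omega_j$. For $j\ne i$ we have $Q_j(k)\in\mathcal L$, because it is a sum of products $w^*w$ with $w$ a word in the $f_{j,s}$, and $f_j$ never raises $\eps_i$. It remains to show that $\mathcal L$ contains the projection onto $\ph_i=l$ for each $l\ge0$.

Let $\ph_i(x)=l$, with $\eps_i(x)$ large. Apply Lemma~\ref{shorter} $l+1$ times, and then apply $f_i$ as often as possible. This gives $x'$ with $\ph_i(x')=0$ and $\eps_i(x')<\eps_i(x)$, at a distance from $x$ bounded in terms of $l$. By Lemma~\ref{normal}, $x'=f_ce_b(x)$ with $b$ and $c$ in a finite set depending only on $l$. Let $\Omega$ be the finite set of operators $w=f_ce_b$ that arise as $x$ varies. Each has negative height and $\ph_i$-degree $-l$.

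For $w\in\Omega$, the operator $q_w=w^*(1-e_if_i)w$ is a combination of low products of height zero. It is the projection onto a set of elements with $\ph_i=l$, and each $x$ as above lies in one of these sets. Hence $1-\prod_{w\in\Omega}(1-q_w)$ agrees with the projection onto $\ph_i=l$ when $\eps_i$ is large.
\end{proof}

\subsection{Proof of finite presentation}
We now push relations down in height by induction, an idea familiar from the work of Bieri and Strebel \cite{BS} on metabelian groups.

\begin{proposition}\label{finiteA}
Condition \textup{(A)} follows from finitely many identities of $\A$.
\end{proposition}
\begin{proof}
By duality it suffices to treat $p(k)=P_i(k)$ for a fixed $i$. Let $S(k)$ be the statement that
\[
p(l+h)\,g=g\,p(l)\quad\text{in $R$ for all $g\in\Gamma$ of height $h$ and all $l$ with }\max(l,l+h)\le k.
\]
For each $k$ this amounts to finitely many identities, since it is trivial when $\max(l,l+h)\le0$.

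By Lemma~\ref{low}, there is $m\ge4$ with the following property. For each $g\in\Gamma$ of height $h$, some combination $g'$ of low products of height $h$ satisfies
\[
(e_igf_i-g')\,p(m)=p(m)\,(e_igf_i-g')=0
\]
in $\A$. Impose these identities and $S(m+4)$. Moving $p(n)$ across $f_i^l$ or $e_i^l$ then gives $p(n)p(l)=p(l)p(n)=p(l)$ in $R$ whenever $n\le\min(m,l)$.

Let $k>m+4$, assume $S(k-1)$, and let $\max(l,l+h)=k$. Both $l-1$ and $l+h-1$ exceed $m$. Using $p(1)g=gp(1-h)$ and $gp(1)=p(1+h)g$, we find
\begin{alignat*}{3}
g\,p(l)&=p(1)\,g\,p(l)&&=f_i(e_igf_i)\,p(l-1)\,e_i&&=f_i\,g'\,p(l-1)\,e_i,\\
p(l+h)\,g&=p(l+h)\,g\,p(1)&&=f_i\,p(l+h-1)(e_igf_i)\,e_i&&=f_i\,p(l+h-1)\,g'e_i.
\end{alignat*}
When $p(l-1)$ is moved across a low product of height $h$, its argument never exceeds $l-1+\max(0,h)=k-1$. So the right sides agree by $S(k-1)$. This proves $S(k)$ for all $k$.

Finally, impose $f_{i,s}e_{i,s'}=0$ for $s\ne s'$. Then $f_{i,s}p(k-1)e_{i,s'}=p(k)f_{i,s}e_{i,s'}=0$ for $s\neq s'$. So for $k>0$ we have $p(k)=\sum_sf_{i,s}p(k-1)e_{i,s}$, which has degree zero by induction.
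\end{proof}

\begin{theorem}
If $\g$ is simple of rank at least two, then $\A$ and $\K$ are finitely presented.
\end{theorem}
\begin{proof}
For $\A$, combine Propositions~\ref{criterion}, \ref{finiteB}, and \ref{finiteA}. Passing to $\K=\widehat\A$ adds finitely many generators and relations.
\end{proof}

\section{Subalgebras}

We now show that finite presentation is lost if we keep only one index, or if we discard $\eps_i$ and $\ph_i$. In each case we construct a module that satisfies all short relations but violates a long one.

\subsection{A single index}
For $\A(\fsl_2)$, the next statement is due to Liu and Smith \cite{LS2}, and its semigroup version to Schein \cite{Schein}. The case of $\K$ completes the proof of Theorem~\ref{general}.

\begin{proposition}
The algebra $\K(\fsl_2)$ is not finitely presented.
\end{proposition}
\begin{proof}
Fix $l$. Consider first the module with basis $\ZZ$ on which $f$ and $e$ shift $k$ by $1$ and $-1$, with $\eps=k$ and $\ph=l-k$. It satisfies every relation of $\K$. Indeed, write a relation as $\sum_ww\,p_w(\eps,\ph)$ using \eqref{r1}. The sum of the $p_w$ over the words of any given degree vanishes at all large $(\eps,\ph)$, and hence identically.

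Now let $V=\bigoplus_{k\in\ZZ}V_k$, where $V_k=\CC^2$ for $0\le k\le l$, $V_k=\CC(1,0)$ for $k<0$, and $V_k=\CC(1,1)$ for $k>l$. Let $f\colon V_k\to V_{k+1}$ and $e\colon V_{k+1}\to V_k$ be the orthogonal projections in $\CC^2$, and let $\eps=k$ and $\ph=l-k$ on $V_k$. On either of the ranges $k\le l$ and $k\ge0$, this agrees with the direct sum of $\CC[B(l)]$ and the previous module. So $V$ satisfies every relation of degree less than $l/2$ in $e$ and $f$. However, $fe$ and $e^{l+1}f^{l+1}$ commute in $\K$, while on $V_0$ they are the noncommuting projections onto $\CC(1,0)$ and $\CC(1,1)$.
\end{proof}

\subsection{Kashiwara operators alone}
On Young's lattice, relations of degree four suffice for the up-operators \cite{LS1,Meinel}. This does not persist for general crystals.

\begin{proposition}
Let $\g$ be as in Theorem~\ref{main}. Neither the subalgebra of $\K$ generated by the $f_i$ nor the one generated by the $e_i$ and $f_i$ has a presentation of bounded degree.
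\end{proposition}
\begin{proof}
Choose $i,j$ with $a_{ij}=-1$, and let $\kappa=[f_j,f_i]$. In the notation of Proposition~\ref{A2}, $\kappa=\sigma-\sigma'$. For $k\ge1$ the operator $f_i^k$ takes no element of the wall to the wall, so $\kappa f_i^k\kappa=0$.

Given nonzero scalars $c_h$, let $V(c)$ have basis $\xi_h$ for $h\in\ZZ$, with
\[
f_i\xi_h=\xi_{h+1},\qquad f_j\xi_h=c_h\xi_{h-1},\qquad f_l=1\ \ (l\ne i,j),
\]
and $e_l=f_l^{-1}$ for all $l$. Then $\kappa\xi_h=(c_{h+1}-c_h)\xi_h$.

Suppose that $c_{h+1}=c_h$ for all $h\ne0$. We make $V(c)$ an $\A$-module by assigning labels. Let $f_i$ act as $Y$ for $h\ge0$ and as $X'$ for $h<0$. Let $f_j$ act as $X$ for $h>0$ and as $Y'$ for $h\le0$. For every other edge of the Dynkin diagram, order its ends and take $X'=Y'=0$. The relations listed in Theorem~\ref{mainA} hold by inspection. For the pair $i,j$, the operators $X^*$ and $Y$ are proportional, and $[X,Y]$ and $[X',Y']$ are multiples of the projection onto $\xi_0$. For any other pair, both operators are invertible and one is a scalar. The same check works after multiplying the up-operators by arbitrary nonzero scalars and the down-operators by their inverses, so the homogeneous components of the relations hold as well. Thus $V(c)$ satisfies every relation among the $e_l$ and $f_l$.

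Now let $c_{h+1}\ne c_h$ exactly for $h=0$ and $h=k$. Starting from a given basis vector, the words of length at most $k/2$ can detect at most one of the two jumps. So $V(c)$ satisfies all relations of degree at most $k/2$. But $\kappa f_i^k\kappa\,\xi_0\ne0$.
\end{proof}

\section{Conclusion}

Several problems remain. We have not written out the relations in types $B_2$ and $G_2$, and those produced by Section 4 are probably far from minimal. By Theorem~\ref{general}(a), short lists for these two types would give explicit presentations in all types. Every relation among the $e_i$ and $f_i$ alone can be derived inside $\K$, but we do not know whether Theorem~\ref{general}(a) holds for the subalgebra that they generate.

For Kac--Moody algebras, relations in two indices no longer suffice. If the Dynkin diagram is connected, simply laced, and not of finite type, then $e_j\prod_i(1-e_if_i)$ vanishes on all highest weight crystals. It does not vanish on all lowest weight crystals, although these satisfy \eqref{r1}--\eqref{r8}. We do not know whether $\K$ is finitely presented in affine type. The argument of Section 4 does not apply there, since there are infinitely many atoms.

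\end{document}
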